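\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cond}[teo]{Condition}

\title[A short proof of the Erd\H{o}s--R\'enyi law for RWRE]
{A short proof of the Erd\H{o}s--R\'enyi law for ballistic random walk in
random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Erd\H{o}s--R\'enyi law of Camargo, Kifer and
Zeitouni for one dimensional ballistic random walk in random environment,
including their variational formula for the limit. The main tool is Harris'
inequality. The proof also shows that the limit is determined by the ordinary
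annealed large deviations of the walk.
\end{abstract}
\maketitle

\section{Definitions and main results}

The fastest stretch of logarithmic duration in a random walk has a
deterministic asymptotic speed, which can be read off from Cram\'er's rate
function. For bounded steps the statement is the following.

\begin{teo}[Erd\H{o}s--R\'enyi \cite{ER}]\label{teo-ER}
Let $(Y_n)$ be a random walk from $0$ with i.i.d., bounded, centered and
non-constant steps, and let $I(x)=\sup_u\{ux-\log Ee^{uY_1}\}$. For $A>0$ and
$k=\lfloor A\log n\rfloor$,
\[
\max_{0\le t\le n-k}\frac{Y_{t+k}-Y_t}{k}\longrightarrow
\inf\{x>0: I(x)>1/A\}\quad\text{a.s.}
\]
\end{teo}

Camargo, Kifer and Zeitouni \cite{CKZ} found the counterpart of this law for
ballistic random walk in random environment (RWRE) on $\Z$. The purpose of this
paper is to prove their theorem in a simpler way. We keep their notation.

Let $p$ be a probability measure on $(0,1)$ with support $\sigma(p)$. The
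\emph{environment} $\omega=(\omega_i)_{i\in\Z}$ has law $P=p^{\Z}$ on
$\Sigma_p=\sigma(p)^{\Z}$. The following condition is always in force.

\begin{cond}[Uniform ellipticity]\label{cond}
For some $\kappa>0$, $\sigma(p)\subset[\kappa,1-\kappa]$.
\end{cond}

For any $\omega\in[0,1]^{\Z}$, the \emph{quenched} law $\pr_i^\omega$ is that
of the Markov chain $(X_t)_{t\ge0}$ which starts at $i$ and steps from $j$ to
$j+1$ with probability $\omega_j$, and to $j-1$ otherwise. The \emph{annealed}
law is $\pr^a_i=P(d\omega)\otimes\pr_i^\omega$. We write
$\tau_j=\inf\{t>0:X_t=j\}$, $\rho_i=(1-\omega_i)/\omega_i$ and
$(\theta^i\omega)_j=\omega_{i+j}$. The set of $\theta$-invariant probability
measures on $\Sigma_p$ is $M_1^s(\Sigma_p)$.

\subsection{The functional $S$ and conditioned environments}
For $0\le n\le\infty$ let
\[
S(n,\omega)=\sum_{0\le j<n}\rho_1\cdots\rho_j ,
\]
where the empty product is $1$. The gambler's ruin formula
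\cite[(2.1.4)]{Z} reads
\begin{equation}\label{eq-ruin}
\pr_i^\omega[\tau_n<\tau_0]=S(i,\omega)/S(n,\omega),\qquad 0<i<n<\infty .
\end{equation}
Hence, by the Markov property, the walk started at $1$ and conditioned on
$\{\tau_n<\tau_0\}$ moves until time $\tau_n$ as a walk in the environment
\begin{equation}\label{eq-hat}
\hat\omega_i=\omega_i\,S(i+1,\omega)/S(i,\omega),\qquad i\ge1 .
\end{equation}
Here $\hat\omega_1=1$, and we also set $\hat\omega_i=1$ for $i\le0$. Placing
the forbidden site at a fixed distance $L\ge1$ behind the walker gives the
environment
\[
\hat\omega^L_i
=\omega_i\frac{S(L+1,\theta^{i-L}\omega)}{S(L,\theta^{i-L}\omega)}
=\omega_i\bigg(1+\Big(\sum_{r=0}^{L-1}
\frac1{\rho_{i-r}\cdots\rho_i}\Big)^{-1}\bigg),\qquad i\in\Z .
\]
The map $\omega\mapsto\hat\omega^L$ commutes with $\theta$. The last expression
decreases in $L$, and $\hat\omega^i_i=\hat\omega_i$ for $i\ge1$. Therefore
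\begin{equation}\label{eq-order}
1=\hat\omega^1_i\ge\hat\omega^2_i\ge\dots\ge\omega_i\quad\text{for all }i,
\qquad\quad \hat\omega^L_i\le\hat\omega_i\quad\text{for }i\le L .
\end{equation}

\subsection{Entropy and rate functions}
For $\eta\in M_1^s(\Sigma_p)$, let $H_n(\eta)$ be the relative entropy of the
$\eta$-law of $(\omega_1,\dots,\omega_n)$ with respect to $p^{\otimes n}$. This
sequence is superadditive, and $h(\eta|P)=\lim_n H_n(\eta)/n$ is the specific
relative entropy, see \cite{DZ,G}. For a bounded measurable function $g$ of
$(\omega_1,\dots,\omega_n)$, Jensen's inequality gives the usual bound
\begin{equation}\label{eq-entropy}
\int g\,d\eta\le H_n(\eta)+\log\int e^{g}\,dP .
\end{equation}

For $\lambda\le0$ let $\phi(\omega,\lambda)=\ex_0^\omega[e^{\lambda\tau_1}]$.
Here and below $e^{\lambda\cdot\infty}=0$, even when $\lambda=0$. The rate
functions of \cite{CKZ} are, for $x>0$,
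\begin{align}
I^F(x,\eta)&=\lim_{L\to\infty}\ \sup_{\lambda\le0}
\Big\{\lambda-x\int\log\phi(\hat\omega^L,\lambda)\,\eta(d\omega)\Big\},
\label{eq-IF}\\
I^*(x)&=\inf_{\eta\in M_1^s(\Sigma_p)}\big\{I^F(x,\eta)+xh(\eta|P)\big\}.
\label{eq-Istar}
\end{align}
By \eqref{eq-order} and Lemma \ref{lem-mono} below, the supremum in
\eqref{eq-IF} is nondecreasing in $L$, so the limit exists in $[0,\infty]$.

\subsection{Statement of main result}

\begin{teo}[Camargo--Kifer--Zeitouni \cite{CKZ}]\label{teo-main}
Assume Condition \ref{cond}, and suppose that
$s:=\sup\{u>0:E_p\rho_0^u\le1\}$ belongs to $(1,\infty]$. Let $A>0$ and let
$k=k(n)$ be positive integers with $k(n)/\log n\to A$. Then, $\pr_0^a$-almost
surely,
\[
\lim_{n\to\infty}\ \max_{1\le t\le n-k}\frac{X_{t+k}-X_t}{k}
=x^*(A):=\inf\{x>0:I^*(x)>1/A\}.
\]
\end{teo}

The proof also yields
\begin{equation}\label{eq-annealed}
I^*(x)=\lim_{k\to\infty}-\frac1k\log\pr_0^a[X_k\ge xk],\qquad 0<x<1 .
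\end{equation}
Thus the conditioning in \eqref{eq-IF} leaves no trace in $I^*$, which is the
upper tail rate in the annealed large deviation principle of Comets, Gantert
and Zeitouni \cite{CGZ}. We do not use that principle.

By the strict form of Jensen's inequality, $s>1$ implies $E_p\rho_0<1$ unless
$\rho_0\equiv1$. The exception is the simple symmetric walk. It belongs to the
classical setting and is dealt with in Appendix \ref{sec-app}, where
\eqref{eq-annealed} is also derived. Until then we assume $E_p\rho_0<1$, in
which case Solomon's law of large numbers \cite{So} states that
\begin{equation}\label{eq-LLN}
\frac{X_n}{n}\longrightarrow v_p:=\frac{1-E_p\rho_0}{1+E_p\rho_0}>0,
\qquad\pr_0^a\text{-a.s.}
\end{equation}

\subsection{Proof strategy}
As in \cite{CKZ}, we look for fast crossings of blocks in space. The obstacle
is that the walk may attempt the same block many times, and both the number of
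attempts and their chance of success depend on the environment. The proof in
\cite{CKZ}, the only earlier one we know of, evaluates this joint effect on the
exponential scale. It uses non-backtracking bounds, quenched large deviations
for the conditioned walk with several layers of approximation, and Varadhan's
lemma for a vector of empirical fields, and then reduces the resulting
variational problem to \eqref{eq-Istar}.

We use only the sign of the dependence. The chance of a fast crossing increases
with $\omega$, while the expected number of attempts is bounded by a function
$G$ which decreases with $\omega$ and has mean $1/v_p$. By Harris' inequality,
repeated attempts gain at most a constant factor. The same function $G$ bounds
the gain from the conditioning in \eqref{eq-hat}. Everything is thereby reduced
to the annealed probability that a single attempt succeeds. This probability is
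supermultiplicative, so it has a convex exponential rate $J$. One explicit test
measure shows that $I^*\le J$, and a supporting line of $J$ together with
\eqref{eq-entropy} shows that $I^*\ge J$. No large deviation theorem is needed.

The separate devices are known. Monotone coupling, the FKG inequality and
subadditivity were combined by Avena, den Hollander and Redig \cite{AHR} to
obtain annealed large deviations in attractive dynamic environments. The
function $v_pG$ is the familiar invariant density of the environment seen from
the walker, see \cite[Section 2.1]{Z}. Our handling of $J$ follows the
subadditive approach to Cram\'er's theorem, as presented by Cerf and Petit
\cite{CP}. The test measure is made of independent tilted blocks with a random
shift, a standard construction in the theory of the Gibbs variational principle
\cite{G}. Formulas of the type \eqref{eq-Istar} for RWRE go back to \cite{CGZ}.

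\subsection{Notation}
Environments are ordered coordinatewise. For $m\ge1$, the \emph{crossing time}
$T_m$ is the time needed to advance $m$ sites without going to the left of the
starting point:
\[
T_m=\begin{cases}\tau_{X_0+m}&\text{if }\tau_{X_0+m}<\tau_{X_0-1},\\
\infty&\text{otherwise.}\end{cases}
\]
Its law under $\pr_y^\omega$ depends only on $\omega_y,\dots,\omega_{y+m-1}$.
For $n>k\ge1$ we set
\[
q(m,k)=\pr_0^a[T_m\le k],\qquad q(0,k)=1,\qquad
D(k,n)=\max_{1\le t\le n-k}(X_{t+k}-X_t).
\]

\section{Correlation estimate}

This section contains the estimate that controls both the repeated attempts and
the conditioning. It rests on a standard coupling.

\begin{lemma}\label{lem-mono}
Let $y\in\Z$, $m,k\ge1$ and $\lambda\le0$. Then $\pr_y^\omega[T_m\le k]$ and
$\ex_y^\omega[e^{\lambda\tau_{y+m}}]$ are nondecreasing functions of
$\omega\in[0,1]^{\Z}$.
\end{lemma}

\begin{proof}
Let $\omega\le\omega'$. Run walks $X,X'$ from $y$ in these environments with
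the same i.i.d.\ uniform variables $U_t$, a walk stepping right at time $t$
when $U_t$ is at most the value of its environment at its position. The
difference $X'_t-X_t$ is even, changes by at most $2$ in one step, and cannot
decrease when it is $0$. So $X'_t\ge X_t$ for all $t$, and neither $T_m$ nor
$\tau_{y+m}$ is larger for $X'$ than for $X$.
\end{proof}

Define $G(\omega)=S(\infty,\omega)/\omega_0$. Then $S(n,\omega)\le G(\omega)$
for all $n$. Since $1/\omega_0=1+\rho_0$, independence gives
\begin{equation}\label{eq-meanG}
\int G\,dP=(1+E_p\rho_0)\sum_{j\ge0}(E_p\rho_0)^j=\frac1{v_p}.
\end{equation}

\begin{lemma}\label{lem-corr}
For all $y\in\Z$ and $m,k\ge1$,
\[
\int G(\omega)\,\pr_y^\omega[T_m\le k]\,P(d\omega)\le\frac{q(m,k)}{v_p}.
\]
\end{lemma}

\begin{proof}
Harris' inequality \cite{H} says that $E[fg]\le E[f]E[g]$ whenever $f$ is a
bounded nondecreasing function and $g$ a bounded nonincreasing function of
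finitely many independent real random variables. Apply it to
$f=\pr_y^\omega[T_m\le k]$ and $g=S(n,\omega)/\omega_0$, let $n\to\infty$, and
use \eqref{eq-meanG}.
\end{proof}

\section{Block estimates, the crossing rate, and proof of Theorem
\ref{teo-main}}

We state two results, one bounding the maximal increment in terms of $q$ and
the other identifying the decay rate of $q$, and deduce the theorem from them.
They are proved in Sections \ref{sec-block} and \ref{sec-rate}.

\subsection{Block estimates}

\begin{lemma}\label{lem-block}
For all integers $m,N\ge1$ and $n>k\ge1$,
\begin{align}
\pr_0^a[D(k,n)\ge m]&\le 2n\,q(m,k)/v_p,\label{eq-upper}\\
\pr_0^a\big[D(k,n)<m,\ X_n\ge(N+1)(m+k)\big]&\le
\exp\big(-Nv_p\,q(m,k)\big).\label{eq-lower}
\end{align}
\end{lemma}

\subsection{The exponential rate of $q$}
The function $q$ is nonincreasing in $m$, vanishes for $m>k$, and is at least
$\kappa^m$ for $m\le k$. A crossing of $m$ sites followed by a crossing of the
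next $m'$ sites is a crossing of $m+m'$ sites, and the two parts use disjoint
pieces of the environment. So $q(m+m',k+k')\ge q(m,k)q(m',k')$ by the strong
Markov property. It follows that, for $x,x'\ge0$,
\begin{equation}\label{eq-super}
q(\lceil xk+x'k'\rceil,k+k')\ge
q(\lceil xk\rceil,k)\,q(\lceil x'k'\rceil,k').
\end{equation}
Taking $x=x'$, Fekete's subadditivity lemma allows us to define
\begin{equation}\label{eq-J}
J(x):=\lim_{k\to\infty}-\frac1k\log q(\lceil xk\rceil,k)
=\inf_{k\ge1}\Big\{-\frac1k\log q(\lceil xk\rceil,k)\Big\}.
\end{equation}
The function $J$ is nondecreasing, satisfies $0\le J(x)\le x\log(1/\kappa)$ on
$[0,1]$, and is infinite on $(1,\infty)$. Taking $k=k'\to\infty$ in
\eqref{eq-super} shows that it is midpoint convex. Being monotone, it is
convex.

\begin{prop}\label{prop-rate}
$I^*(x)=J(x)$ for all $x\in(0,1)\cup(1,\infty)$.
\end{prop}

\subsection{Proof of Theorem \ref{teo-main}}\label{sec-BC}

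\begin{proof}[Proof of Theorem \ref{teo-main}]
By Proposition \ref{prop-rate},
\[
x^*(A)=\inf\{x>0:J(x)>1/A\}\in(0,1].
\]
(The values at $x=1$ do not matter, as both functions are infinite for $x>1$.)

Let $x>x^*(A)$. Choose $\gamma$ with $1/A<\gamma<J(x)$, and put
$n_j=\lceil e^{\gamma j}\rceil$. For large $j$, \eqref{eq-upper} and
\eqref{eq-J} give
\[
\pr_0^a[D(j,n_j)\ge xj]\le 2n_je^{-jJ(x)}/v_p ,
\]
which is summable in $j$. By the Borel--Cantelli lemma, almost surely
$D(j,n_j)<xj$ for all large $j$. Since $\gamma A>1$, we have $n\le n_{k(n)}$
for large $n$. Hence, almost surely, $D(k,n)\le D(k,n_k)<xk$ for all large $n$.

Now let $0<x<x^*(A)$, and pick $x'\in(x,x^*(A))$. Convexity and $J(0)=0$ give
$J(x)\le(x/x')J(x')<1/A$. Use \eqref{eq-lower} with $m=\lceil xk\rceil\le k$
and $N=\lfloor v_pn/(4k)\rfloor$. By \eqref{eq-J},
\[
N q(m,k)=n^{1-AJ(x)+o(1)},
\]
so the right side of \eqref{eq-lower} is summable in $n$. By \eqref{eq-LLN},
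almost surely $X_n\ge v_pn/2+2k\ge(N+1)(m+k)$ for all large $n$. The
Borel--Cantelli lemma now shows that, almost surely, $D(k,n)\ge xk$ for all
large $n$.

Letting $x$ approach $x^*(A)$ from each side along a sequence finishes the
proof.
\end{proof}

\section{Proof of Lemma \ref{lem-block}}\label{sec-block}

\begin{proof}[Proof of \eqref{eq-upper}]
Letting $n\to\infty$ in \eqref{eq-ruin} gives
$\pr_0^\omega[\tau_0=\infty]\ge\omega_0/S(\infty,\omega)=1/G(\omega)$. Once a
site is reached, the number of visits to it is geometric, so
\begin{equation}\label{eq-green}
\sum_{u\ge0}\pr_0^\omega[X_u=y]\le G(\theta^y\omega),\qquad y\in\Z .
\end{equation}

Suppose that $X_{t+k}-X_t\ge m$ for some $0\le t\le n-k$. Put $y=X_t$, so that
$|y|<n$. Let $t'\le t+k$ be the time of the first visit to $y+m$ after $t$, and
let $u\ge t$ be the time of the last visit to $y$ before $t'$. The path
$(X_{u+r})_{r\ge0}$ then has crossing time $T_m=t'-u\le k$. A union bound over
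$y$ and $u$, the Markov property at each fixed time $u$, and \eqref{eq-green}
give
\begin{align*}
\pr_0^\omega[D(k,n)\ge m]
&\le\sum_{|y|<n}\sum_{u\ge0}\pr_0^\omega[X_u=y]\,\pr_y^\omega[T_m\le k]\\
&\le\sum_{|y|<n}G(\theta^y\omega)\,\pr_0^{\theta^y\omega}[T_m\le k].
\end{align*}
By stationarity and Lemma \ref{lem-corr}, each term of the last sum has
$P$-mean at most $q(m,k)/v_p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq-lower}]
Put $z_j=j(m+k)$ for $j\ge1$. The times $\tau_{z_j}$ are almost surely finite
by \eqref{eq-LLN}. Let $F_j$ be the event that, starting at time $\tau_{z_j}$,
the walk reaches $z_j+m$ within $k$ steps without visiting $z_j-1$, and then
reaches $z_{j+1}$ without returning to $z_j+m-1$.

On $F_j$, the time $t=\tau_{z_j}$ satisfies
$\tau_{z_j+m}\le t+k\le\tau_{z_{j+1}}$, and hence $X_{t+k}-X_t\ge m$. On the
event in \eqref{eq-lower} we have $\tau_{z_{N+1}}\le n$, so none of
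$F_1,\dots,F_N$ occurs.

By the strong Markov property, the $F_j$ are independent under $\pr_0^\omega$,
with
\[
\pr_0^\omega[F_j]=\pr^\omega_{z_j}[T_m\le k]\ \pr^\omega_{z_j+m}[T_k<\infty].
\]
The two factors depend on the environment in $[z_j,z_j+m)$ and in
$[z_j+m,z_{j+1})$ respectively, and all these intervals are disjoint. So the
$F_j$ are independent under $\pr_0^a$ too. By \eqref{eq-ruin}, Jensen's
inequality and \eqref{eq-meanG},
\begin{equation}\label{eq-F}
\pr_0^a[F_j]=q(m,k)\int\frac{P(d\omega)}{S(k+1,\omega)}\ge v_p\,q(m,k).
\end{equation}
The probability in \eqref{eq-lower} is therefore at most
$(1-v_pq(m,k))^N\le e^{-Nv_pq(m,k)}$.
\end{proof}

\section{The variational formula and proof of Proposition \ref{prop-rate}}
\label{sec-rate}

We first compare the modified environments with the original one. For
$m,L\ge1$ and $\lambda\le0$, let
\[
\Phi_m^L(\omega,\lambda)=\prod_{i=1}^m\phi(\theta^i\hat\omega^L,\lambda).
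\]

\begin{lemma}\label{lem-compare}
For all $\omega\in\Sigma_p$, $m,L\ge1$ and $\lambda\le0$,
\[
\Phi_m^L(\omega,\lambda)\ge\ex_1^\omega[e^{\lambda T_m}]
\qquad\text{and}\qquad
\Phi_m^m(\omega,\lambda)\le S(m+1,\omega)\,\ex_1^\omega[e^{\lambda T_m}].
\]
\end{lemma}

\begin{proof}
By the strong Markov property,
$\Phi_m^L(\omega,\lambda)=\ex_1^{\hat\omega^L}[e^{\lambda\tau_{m+1}}]$. The
first bound follows from Lemma \ref{lem-mono}, because $\hat\omega^L\ge\omega$
and $\tau_{m+1}\le T_m$ for a walk started at $1$. For the second, only the
sites $i\le m$ are visited before $\tau_{m+1}$, and at those sites
$\hat\omega^m_i\le\hat\omega_i$ by \eqref{eq-order}. Lemma \ref{lem-mono},
\eqref{eq-hat} and \eqref{eq-ruin} give
\begin{align*}
\Phi_m^m(\omega,\lambda)\le\ex_1^{\hat\omega}[e^{\lambda\tau_{m+1}}]
&=\ex_1^\omega[e^{\lambda\tau_{m+1}}\mid\tau_{m+1}<\tau_0]\\
&=S(m+1,\omega)\,\ex_1^\omega[e^{\lambda T_m}].\qedhere
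\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rate}]
For $\lambda\le0$ we have
$\kappa e^\lambda\le\phi(\hat\omega^L,\lambda)\le e^\lambda$. If $x>1$, letting
$\lambda\to-\infty$ in \eqref{eq-IF} thus gives $I^*(x)=\infty=J(x)$. From now
on $0<x<1$.

\medskip\noindent\emph{Step 1: $I^*(x)\le J(x)$.}
Fix $k\ge1$, and put
\[
m=\lceil xk\rceil,\qquad f(\omega)=\pr_1^\omega[T_m\le k],\qquad
q=q(m,k)=\int f\,dP .
\]
The function $f$ depends only on $\omega_1,\dots,\omega_m$ and takes values in
$[\kappa^m,1]$. Let $Q$ be the law under which the blocks
$(\omega_{jm+1},\dots,\omega_{jm+m})$, $j\in\Z$, are i.i.d.\ with density $f/q$
with respect to $p^{\otimes m}$. In other words, each block is conditioned on
being crossed fast. Since $Q$ is $\theta^m$-invariant,
\[
\eta=\frac1m\sum_{i=1}^mQ\circ\theta^{-i}
\]
belongs to $M_1^s(\Sigma_p)$.

The relative entropy of one block is $\int\log f\,dQ-\log q$, and $n$
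consecutive sites meet at most $n/m+2$ blocks. Relative entropy is convex, is
additive over independent blocks, and does not increase on passing to a
marginal. Hence $H_n(\eta)\le(n/m+2)(\int\log f\,dQ-\log q)$, and so
\[
m\,h(\eta|P)\le\int\log f\,dQ-\log q .
\]
On the other hand, for every $L\ge1$ and $\lambda\le0$, Lemma
\ref{lem-compare} gives $\Phi_m^L(\omega,\lambda)\ge e^{\lambda k}f(\omega)$,
so that
\[
m\int\log\phi(\hat\omega^L,\lambda)\,d\eta
=\int\log\Phi_m^L(\omega,\lambda)\,dQ\ge\lambda k+\int\log f\,dQ .
\]
The term $\int\log f\,dQ$ cancels between these two bounds. As
$-\lambda k-\log q\ge0$ and $x/m\le1/k$, we obtain
\begin{align*}
\lambda-x\int\log\phi(\hat\omega^L,\lambda)\,d\eta+xh(\eta|P)
&\le\lambda+\frac xm(-\lambda k-\log q)\\
&\le-\frac1k\log q .
\end{align*}
The right side depends on neither $\lambda$ nor $L$. Therefore
$I^*(x)\le-\frac1k\log q(\lceil xk\rceil,k)$, and we let $k\to\infty$.

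\medskip\noindent\emph{Step 2: $I^*(x)\ge J(x)$.}
The convex function $J$ is finite near $x$, so it has a supporting line there:
for some real $\alpha,\beta$,
\[
J(y)\ge\alpha+\beta y\quad\text{for all }y\ge0,\qquad J(x)=\alpha+\beta x .
\]
Taking $y=0$ shows that $\alpha\le0$. By \eqref{eq-J}, for all $m,k\ge1$,
\[
q(m,k)\le e^{-kJ(m/k)}\le e^{-\alpha k-\beta m}.
\]
Fix $\lambda<\alpha$ and let
$Z_m(\omega)=S(m+1,\omega)\,\ex_1^\omega[e^{\lambda T_m}]$. Since
$S(m+1,\omega)\le G(\omega)$, Lemma \ref{lem-corr} gives
\[
\int Z_m\,dP
\le\sum_{k\ge1}e^{\lambda k}\int G(\omega)\,\pr_1^\omega[T_m\le k]\,dP
\le Ce^{-\beta m},
\]
where $C=v_p^{-1}\sum_{k\ge1}e^{(\lambda-\alpha)k}$ is finite and does not
depend on $m$.

Let $\eta\in M_1^s(\Sigma_p)$. The function $\log Z_m$ is bounded and depends
only on $\omega_1,\dots,\omega_m$. Stationarity, Lemma \ref{lem-compare} and
\eqref{eq-entropy} yield
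\begin{align*}
m\int\log\phi(\hat\omega^m,\lambda)\,d\eta
=\int\log\Phi_m^m(\omega,\lambda)\,d\eta
&\le\int\log Z_m\,d\eta\\
&\le H_m(\eta)+\log C-\beta m .
\end{align*}
After rearranging,
\[
\Big\{\lambda-x\int\log\phi(\hat\omega^m,\lambda)\,d\eta\Big\}
+x\frac{H_m(\eta)}m\ge\lambda+\beta x-\frac{x\log C}{m}.
\]
The expression in braces is at most the supremum in \eqref{eq-IF} with $L=m$.
Letting $m\to\infty$ gives $I^F(x,\eta)+xh(\eta|P)\ge\lambda+\beta x$. Finally,
let $\lambda\uparrow\alpha$ and take the infimum over $\eta$.
\end{proof}

\appendix
\section{The annealed rate function and the symmetric walk}\label{sec-app}

\subsection{Proof of \eqref{eq-annealed}}
Let $E_p\rho_0<1$. For $1\le m\le k$ we have
\[
v_p\,q(m,k)\le\pr_0^a[X_k\ge m]\le 2k\,q(m,k)/v_p .
\]
The left inequality is \eqref{eq-F} for the analogue of $F_j$ that starts at
time $0$ from site $0$. The right inequality is given by the proof of
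\eqref{eq-upper} with $t=0$ and $n=k$. Now apply \eqref{eq-J} and Proposition
\ref{prop-rate}.

\subsection{The case $\rho_0\equiv1$}
This walk is not ballistic, but it has $s=\infty$, so we check Theorem
\ref{teo-main} for it as well. Here $M_1^s(\Sigma_p)=\{P\}$, and $\hat\omega^L$
is the constant $w_L=(1+1/L)/2$. Conditioning on the first step,
$\phi_L=\phi(\hat\omega^L,\lambda)$ solves
$\phi_L=e^\lambda(w_L+(1-w_L)\phi_L^2)$. Thus $\phi_L$ decreases to $e^{-u}$,
where $u\ge0$ and $\cosh u=e^{-\lambda}$. Consequently
\[
I^*(x)=\sup_{u\ge0}\{ux-\log\cosh u\},
\]
and \eqref{eq-annealed} holds for all $x>0$ by Cram\'er's theorem \cite{DZ}.
The increments are now independent, so with $r_k=\pr_0^a[X_k\ge xk]$,
\[
\pr_0^a[D(k,n)\ge xk]\le nr_k,\qquad
\pr_0^a[D(k,n)<xk]\le\exp\big(-\lfloor(n-1)/k\rfloor r_k\big).
\]
The Borel--Cantelli argument of Section \ref{sec-BC} applies, with these two
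bounds in place of Lemma \ref{lem-block} and with $I^*$ in place of $J$.

\end{document}
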